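\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate,amsmath,amssymb,amsthm}

\newcommand{\C}{{\mathbb{C}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\sH}{{\mathcal{H}}}
\newcommand{\sF}{{\mathcal{F}}}
\newcommand{\fm}{{\mathfrak{m}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title{On nondegenerate Levi-flat CR singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the biholomorphic classification of real-analytic Levi-flat
submanifolds of the form $w=\bar z_1z_2+\bar z_1^2+O(3)$.
Gong and Lebl asked whether their formal normal form for these submanifolds
in $\C^3$ can be reached by a convergent transformation. We prove that it
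can when the normal form is the quadric, and that in general it cannot.
We then find a different complete normal form that always converges.
In higher dimensions, the generic such submanifold has no moduli, and formal
equivalence implies biholomorphic equivalence whenever an associated function
has at most an isolated critical point. Without that hypothesis, the
implication fails in $\C^4$ and in every higher dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $M\subset\C^{n+1}$, $n\geq2$, be a germ of a real-analytic submanifold of
real codimension 2 with a CR singularity at the origin. In suitable coordinates
$(z,w)\in\C^n\times\C$, it is a graph $w=\rho(z,\bar z)$ with $\rho=O(2)$.
One calls $M$ \emph{Levi-flat} if its Levi form vanishes at its CR points.
At those points a Levi-flat $M$ has no local invariants, so these submanifolds
are natural analogues of Bishop surfaces in $\C^2$.
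Gong and Lebl \cite{GL} listed the possible quadratic parts of a Levi-flat $M$.
Exactly one of them is stable under Levi-flat perturbations and has a nonzero
Hermitian part. This nondegenerate case is our subject.

\begin{defn}
The germ $M$ is of \emph{type C.1} if it is Levi-flat and, in some holomorphic
coordinates, it is given by
\begin{equation}\label{eq:C1}
w=\bar z_1z_2+\bar z_1^2+O(3).
\end{equation}
By \emph{the quadric} we mean the submanifold $w=\bar z_1z_2+\bar z_1^2$.
\end{defn}

Two germs are \emph{formally equivalent} if an invertible formal power series
map in $(z,w)$ takes one to the other. It was proved in \cite{GL} that a type
C.1 germ is biholomorphic to the quadric if the remainder in \eqref{eq:C1} does
not involve $\bar z_2,\ldots,\bar z_n$. It was also proved there that every type
C.1 germ in $\C^3$ is formally equivalent to the image of a map
\begin{equation}\label{eq:GL}
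(\zeta,\xi)\mapsto\bigl(\zeta+A(\zeta,\xi,w)\,w\eta,\ \xi,\ w\bigr),
\qquad \eta=\bar\zeta+\tfrac12\xi,\quad w=\bar\zeta\xi+\bar\zeta^2,
\end{equation}
where $A$ is a formal series that is either zero or subject to certain
normalizing conditions. Whether this normal form can be reached by a convergent
transformation was left open, even for $A=0$; see the end of
\cite[Section 1]{GL}.

We answer both parts of this question. For $A=0$ the answer is yes, in every
dimension: A type C.1 germ that is formally equivalent to the quadric is
biholomorphic to it. See Corollary~\ref{cor:quadric}. In general the answer is
no. Theorem~\ref{thm:diverge} gives an explicit real-algebraic germ that no
biholomorphism takes to the form \eqref{eq:GL}, whatever conditions are placed
on $A$.

The divergence comes from the shape of \eqref{eq:GL}, and it can be avoided.
In Section~\ref{sec:model} we show that every type C.1 germ is biholomorphic to
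one of the submanifolds $M_b$ obtained by eliminating $\zeta$ from
\begin{equation}\label{eq:Mb}
w=\bar\zeta z_2+\bar\zeta^2,\qquad \zeta=z_1+(2\bar\zeta+z_2)\,b(z,w),
\end{equation}
where $b$ is holomorphic and $b(0)=0$. In $\C^3$ we normalize $b$ by convergent
transformations, uniquely up to a linear action of $\C^*$. Thus the formal and
biholomorphic classifications in $\C^3$ coincide. Except in the case of the
quadric, every formal equivalence converges. See Theorem~\ref{thm:normal}.

When $n\geq3$, the situation is governed by the function
\[
f(z_3,\ldots,z_n)=b(0,0,z_3,\ldots,z_n,0),
\]
which is an invariant of $M_b$ up to a change of variables and a constant
factor. All germs with $df(0)\neq0$, which is the generic case, are
biholomorphic to one model. If $f$ has an isolated critical point, then formal
equivalence implies biholomorphic equivalence. See Theorem~\ref{thm:higher}.
In $\C^4$ this leaves only the case $f\equiv0$, where the implication is false.
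In fact, for every $n\geq3$ the classification contains the conjugacy problem
for germs of biholomorphisms of $(\C,0)$. See Theorem~\ref{thm:wild}.

The proofs treat $M$ as a CR image, that is, as the diffeomorphic image of a
generic submanifold under a holomorphic map. Here the map is two-to-one, so each
point of $\C^{n+1}$ determines a pair of points in the complexified space of
leaves of $M$. The classification reduces to the action of real-analytic
diffeomorphisms of the plane on these pairs.

The subject began with Bishop \cite{Bishop}. The use of deck involutions is due
to Moser--Webster \cite{MW}, and an involution of the kind used here appears in
\cite{GL}. For CR images, see Ebenfelt--Rothschild \cite{ER},
Lebl--Minor--Shroff--Son--Zhang \cite{LMSSZ}, and Lebl--Noell--Ravisankar
\cite{LNR}. For other CR singularities, formal equivalence was shown to imply
biholomorphic equivalence by Moser \cite{Moser} and Huang--Yin \cite{HY1,HY2}.
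Counterexamples were found by Gong \cite{Gong} and by Ahern--Gong \cite{AG}, who
used Voronin's moduli. None of these results covers type C.1. The survey of
Gong--Stolovitch \cite{GS} has further references.

\section{A universal model}\label{sec:model}

All objects are germs at the origin. We write $t=(z_3,\ldots,z_n)$, which is
absent if $n=2$, and $X=(z_1,z_2,w)$. Thus $(X,t)$ are coordinates on
$\C^{n+1}$. A bar over a power series conjugates its coefficients. We use
Artin's theorem \cite{Artin} in the following form: If a system of convergent
equations has a formal solution vanishing at $0$, then it has a convergent
solution agreeing with the formal one to any prescribed order.

Let $(x,y,v,t)$ be coordinates on a second copy of $\C^{n+1}$, and let
$N=\{y=\bar x\}\cong\R^2\times\C^{n-1}$. Given a convergent series $b(X,t)$ with
$b(0)=0$, define $F_b(x,y,v,t)=(X,t)$ by
\begin{equation}\label{eq:Fb}
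z_2=-(y+v),\qquad w=-yv,\qquad x=z_1+(y-v)\,b(X,t).
\end{equation}
The last equation determines $z_1=x+O(2)$. The restriction $F_b|_N$ is a
diffeomorphism onto the submanifold $M_b$ of \eqref{eq:Mb}, which has the form
\eqref{eq:C1}. The Jacobian determinant of $F_b$ is a unit times $y-v$. The CR
points of $M_b$ are the images of the points of $N$ where it does not vanish
\cite[Proposition 3.2]{LNR}. Hence $M_b$ is Levi-flat, and so of type C.1.
The quadric is $M_0$.

The map $F_b$ is invariant under the involution
\[
\tau_b(x,y,v,t)=(Q_b,v,y,t),\qquad Q_b=x-2(y-v)\,b\circ F_b .
\]
No formal map $\sigma$ other than $\tau_b$ and the identity satisfies
$F_b\circ\sigma=F_b$. Indeed, $y\circ\sigma$ is a root of $(Y-y)(Y-v)$, and
the choice of root determines $\sigma$ by \eqref{eq:Fb}.

\begin{lemma}\label{lem:model}
\leavevmode
\begin{enumerate}[(i)]
\item Every type C.1 germ is biholomorphic to some $M_b$.
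\item If $F(x,y,v,t)=(X,t)$ is a holomorphic map with $z_1=x+O(2)$,
$z_2=-(y+v)$, and $w=-yv$, then $F=G\circ F_b$ for some $b$ and some
biholomorphism $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M$ be of type C.1 and given by \eqref{eq:C1}. By \cite[Theorem 1.2]{GL},
there is a real-analytic CR map from $\R^2\times\C^{n-1}$ to $\C^{n+1}$ that is
a diffeomorphism onto $M$. Extend it to a holomorphic map $F=(Z,W)$ of
$(x,y,\xi)\in\C^2\times\C^{n-1}$, where $\R^2=\{y=\bar x\}$,
$\xi=(\xi_2,\ldots,\xi_n)$, and $F(0)=0$. When $y=\bar x$, we have
$W=\bar Z_1Z_2+\bar Z_1^2+O(3)$. As $W$ has no terms in $\bar\xi$, the linear
part of $Z_1$ does not involve $\xi$. The restriction of $Z$ to $\{y=\bar x\}$
is a diffeomorphism. So after a linear change of $\R^2$ we have $Z_1=x+O(2)$,
and we may take $Z_2,\ldots,Z_n$ as the new variables $\xi$. Then
$W=y\xi_2+y^2+O(3)$.

Use $(z,y)$, with $z=Z$, as coordinates on the source. Weierstrass preparation
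and division give
\[
W-w=\text{unit}\cdot(y^2+Sy-P),\qquad
x\equiv R+(2y+S)\,b \pmod{y^2+Sy-P},
\]
where $S,P,R,b$ are holomorphic functions of $(z,w)$. Comparing terms of low
order shows that $b(0)=0$ and that the linear parts of $R,S,P$ are
$z_1+c_1w$, $z_2+c_2w$, $w$ for some constants $c_1,c_2$. Take $(R,S,P)$ as the
new coordinates $X$ on the target. Put $v=-y-S\circ F$, and take $(x,y,v,t)$ as
coordinates on the source. Then $F$ satisfies \eqref{eq:Fb}, which proves (i).

For (ii), apply the preceding paragraph with $\xi_2=-(y+v)$. Now $S=z_2$ and
$P=w$, so the source coordinates do not change.
\end{proof}

Let $\sH=\C^4$ have coordinates $(X,\beta)$. Writing $z_2=-(y+v)$ and $w=-yv$,
we attach to $(X,\beta)$ the unordered pair of points
\[
P_+=\bigl(z_1+(y-v)\beta,\ y\bigr),\qquad P_-=\bigl(z_1-(y-v)\beta,\ v\bigr)
\]
in $\C^2$. (This is a chart of the Hilbert scheme of two points in the plane.)
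Define
\[
\Gamma_b\colon\C^{n+1}\to\sH,\qquad \Gamma_b(X,t)=\bigl(X,b(X,t)\bigr).
\]
If $\pi(x,y,v,t)=(x,y)$, then the pair attached to $\Gamma_b\circ F_b$ is
$P_+=\pi$, $P_-=\pi\circ\tau_b$. Thus $M_b$ is the preimage under $\Gamma_b$ of
one fixed set, the set of pairs that meet $\{y=\bar x\}$.

\begin{defn}
A formal or convergent map $\Phi=(\varphi,\psi)$ of $(\C^2,0)$ is
\emph{admissible} if $\varphi=\lambda x+O(2)$ with $\lambda\neq0$ and
$\psi(x,y)=\bar\varphi(y,x)$. It is \emph{split} if, in addition, $\varphi$
depends only on $x$. In that case $\psi$ depends only on $y$.
\end{defn}

An admissible $\Phi$ acts on pairs. The induced map
$\Phi_*(X,\beta)=(\tilde X,\tilde\beta)$ is given by
\begin{equation}\label{eq:star}
\begin{aligned}
\tilde z_1&=\tfrac12\bigl(\varphi(P_+)+\varphi(P_-)\bigr), &
\tilde z_2&=-\psi(P_+)-\psi(P_-),\\
\tilde w&=-\psi(P_+)\psi(P_-), &
\tilde\beta&=\frac{\varphi(P_+)-\varphi(P_-)}{2\bigl(\psi(P_+)-\psi(P_-)\bigr)}.
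\end{aligned}
\end{equation}
In the last quotient, the numerator is divisible by $y-v$ and the denominator
is a unit times $y-v$. All four expressions are symmetric in $y,v$. So they are
power series in $(X,\beta)$, convergent if $\Phi$ is. The action respects
composition, and hence $\Phi_*$ is invertible. We have
$\Phi_*(0,\beta)=(0,\lambda\beta/\bar\lambda)$, and the linear part of
$\tilde X$ has the form
$(\lambda z_1+c_1w,\ \bar\lambda z_2+c_2w,\ \bar\lambda^2w)$.

\begin{prop}\label{prop:equiv}
An invertible formal map $G$ takes $M_b$ to $M_{\tilde b}$ if and only if
\begin{equation}\label{eq:main}
\Gamma_{\tilde b}\circ G=\Phi_*\circ\Gamma_b
\end{equation}
for some admissible formal $\Phi$. In that case $\Phi$ can be chosen so that
there is an invertible formal map $g$ with
\begin{equation}\label{eq:lift}
F_{\tilde b}\circ g=G\circ F_b,\qquad \pi\circ g=\Phi\circ\pi,\qquad
g\circ\tau_b=\tau_{\tilde b}\circ g,
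\end{equation}
and so that $\Phi$ converges if $G$ does.
\end{prop}

\begin{proof}
Suppose $G$ takes $M_b$ to $M_{\tilde b}$, and put $\xi=(v,t)$. There is a formal
diffeomorphism $g$ of $N$, convergent if $G$ is, with
$F_{\tilde b}\circ g=G\circ F_b$ on $N$. Write its $x$, $y$, and $\xi$ components
as series in $(x,y,\xi,\bar\xi)$. Differentiation gives
$(DF_{\tilde b}\circ g)\,\partial g/\partial\bar\xi=0$. The series
$\det DF_{\tilde b}\circ g$ is not zero, so these components do not depend on
$\bar\xi$. The first two are conjugate to each other, so they do not depend on
$\xi$ either. Thus $\pi\circ g=\Phi\circ\pi$, where $\Phi=(\varphi,\psi)$ and
$\psi(x,y)=\bar\varphi(y,x)$.

The map $g\circ\tau_b\circ g^{-1}$ preserves $F_{\tilde b}$ and is not the
identity, so it equals $\tau_{\tilde b}$. Both involutions have the same linear
part, whose $(-1)$-eigenspace is spanned by $(0,1,-1,0)$. The derivative $Dg(0)$
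preserves this line. Therefore $\varphi_y(0)=0$, and $\Phi$ is admissible.
By \eqref{eq:lift}, the pair attached to $\Gamma_{\tilde b}\circ G\circ F_b$ is
$\Phi\circ\pi$, $\Phi\circ\pi\circ\tau_b$. Hence the two sides of \eqref{eq:main}
agree after composition with $F_b$. As composition with $F_b$ is injective on
formal series, \eqref{eq:main} follows.

Conversely, assume \eqref{eq:main} and put
$g=(\Phi\circ\pi,\ \psi\circ\pi\circ\tau_b,\ t\circ G\circ F_b)$.
By \eqref{eq:star}, the maps $g$ and $G\circ F_b$ are related by the equations
\eqref{eq:Fb} for $\tilde b$. So $F_{\tilde b}\circ g=G\circ F_b$. Since $g$
preserves $N$, the map $G$ takes $M_b$ to $M_{\tilde b}$.
\end{proof}

We will use two kinds of equivalences repeatedly. First, for any convergent
admissible $\Phi$, the map $G=\bigl(\tilde X(X,b(X,t)),t\bigr)$ is invertible.
So \eqref{eq:main} defines a new series $\tilde b$, which we denote by
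$\Phi\cdot b$. Second, taking $\Phi$ to be the identity, we may make any change
of the variables $t$ that depends on $X$ as a parameter.

\section{Normalizing the space of leaves}

Suppose \eqref{eq:main} holds, and write $G=(\tilde X,h)$. Put $f(t)=b(0,t)$ and
$\tilde f(t)=\tilde b(0,t)$. Setting $X=0$, we find that $h_0=h(0,\cdot)$ is
invertible and
\begin{equation}\label{eq:central}
\tilde f\circ h_0=(\lambda/\bar\lambda)\,f .
\end{equation}
Let $J_b$ be the ideal generated by the derivatives $\partial b/\partial t_j$.
It is the ideal of $4\times4$ minors of $D\Gamma_b$. By the chain rule, $G$ pulls
back $J_{\tilde b}$ to $J_b$ in the ring of formal series.

In this section we assume that either $n=2$, or $f$ has an isolated critical
point at $0$. Let $\mu$ be the Milnor number of $f$, with $\mu=1$ if $n=2$.
The ring $\C\{X,t\}/J_b$ is a complete intersection that is finite over
$\C\{X\}$, so it is a free $\C\{X\}$-module of rank $\mu$. Let $D_b(X,\beta)$ be
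the characteristic polynomial of multiplication by $b$ on this module. It is a
Weierstrass polynomial in $\beta$. When $n=2$, it is simply $\beta-b(X)$.

Regard the same ring as a $\C\{X,\beta\}$-module through $\Gamma_b$. Its zeroth
Fitting ideal is generated by $D_b$. Fitting ideals commute with completion, so
\eqref{eq:main} implies
\begin{equation}\label{eq:disc}
D_{\tilde b}\circ\Phi_*=\text{unit}\cdot D_b .
\end{equation}
In particular, changes of the variables $t$ do not alter $D_b$.

Put $q=z_2^2+4w=(y-v)^2$. We say that $b$ is \emph{centered} if the roots of
$D_b(X,\cdot)$ add up to zero whenever $q=0$. When $n=2$, this means that $q$
divides $b$.

\begin{lemma}\label{lem:center}
There is a convergent admissible $\Phi$ such that $\Phi\cdot b$ is centered.
If $b$ is centered and \eqref{eq:main} holds, then $\tilde b$ is centered if and
only if $\Phi$ is split.
\end{lemma}

\begin{proof}
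Parametrize $\{q=0\}$ by $X=(x,-2y,-y^2)$, and put $\sigma=2\beta$. Over this
set, \eqref{eq:star} becomes
\[
(x,y,\sigma)\mapsto
\Bigl(\varphi,\ \psi,\ \frac{\varphi_x}{\psi_y}\cdot
\frac{\sigma+e}{1+e^*\sigma}\Bigr),
\qquad e=\frac{\varphi_y}{\varphi_x},\quad
e^*(x,y)=\bar e(y,x)=\frac{\psi_x}{\psi_y}.
\]
Let $\sigma_1,\ldots,\sigma_\mu$ be the roots of $D_b$ in the variable $\sigma$.
By \eqref{eq:disc} and Weierstrass division, this fractional linear map takes
them to the roots of $D_{\tilde b}$. So $\tilde b$ is centered exactly when
$K(x,y,e,e^*)=0$, where
\[
K(x,y,e,e')=\sum_{i=1}^\mu\frac{\sigma_i+e}{1+e'\sigma_i}.
\]
By symmetry in the roots, $K$ is holomorphic, and $K(0,0,e,e')=\mu e$.
The implicit function theorem applies to the system
\[
K(x,y,e,e')=0,\qquad \bar K(y,x,e',e)=0 .
\]
It has a unique formal solution $(e,e')$ vanishing at $0$, and that solution
converges. Uniqueness gives $e'=e^*$. Solving $\varphi_y=e\varphi_x$ with
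$\varphi(x,0)=x$ proves the first claim. If $b$ is centered, then the solution
is $e=e'=0$, which proves the second.
\end{proof}

For split maps it is convenient to use $(z_1,y,\delta)$, with $\delta=y-v$, in
place of $X$. Then $z_2=\delta-2y$ and $q=\delta^2$. In these variables,
\eqref{eq:star} reads
\begin{equation}\label{eq:split}
\begin{gathered}
\tilde z_1=\varphi(z_1)+O(\delta^2),\qquad \tilde y=\psi(y),\qquad
\tilde\delta=\psi'(y)\delta+O(\delta^2),\\
\tilde\beta=E\beta,\qquad
E=E(z_1,y,\delta,\beta)=\frac{\varphi'(z_1)}{\psi'(y)}+O(\delta).
\end{gathered}
\end{equation}
Here $O(\delta^k)$ denotes a series divisible by $\delta^k$.

\section{A convergent normal form in $\C^3$}

\begin{thm}\label{thm:normal}
Let $n=2$, and recall that $q=z_2^2+4w$.
\begin{enumerate}[(i)]
\item Every type C.1 germ is biholomorphic to some $M_b$, where either $b=0$ or
\begin{equation}\label{eq:nf}
b=q^k\bigl(a\,z_1^iz_2^j+z_1^{i+1}B(z_1,z_2)\bigr)+q^{k+1}C(z_1,z_2,w).
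\end{equation}
Here $a\neq0$, $i,j\geq0$, $k\geq1$, and $B$ and $C$ are convergent.
\item Suppose $b$ has the form \eqref{eq:nf}, and $\tilde b$ is zero or has that
form. The formal equivalences from $M_b$ to $M_{\tilde b}$ are exactly the
linear maps $G=(\lambda z_1,\bar\lambda z_2,\bar\lambda^2w)$, $\lambda\in\C^*$,
for which $\tilde b\circ G=(\lambda/\bar\lambda)\,b$.
\end{enumerate}
In particular, formally equivalent type C.1 germs in $\C^3$ are biholomorphic.
Unless they are biholomorphic to the quadric, every formal equivalence between
them converges.
\end{thm}

\begin{proof}
By Lemmas~\ref{lem:model} and \ref{lem:center}, we need only consider centered
$b$ and $\tilde b$ and split $\Phi$. Equation \eqref{eq:main} then says that
$\tilde b(\tilde X)=Eb$, with $\beta=b$ in \eqref{eq:split}. So $b=0$ if and only
if $\tilde b=0$. Otherwise, write
\[
b=q^kb_k(z_1,z_2)+O(q^{k+1}),\qquad b_k(z_1,-2y)=z_1^i\,c(y)+O(z_1^{i+1}),
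\]
where $k\geq1$ and $c\neq0$, and do the same for $\tilde b$. Compare the lowest
powers of $\delta$, and then the lowest powers of $z_1$. We obtain $\tilde k=k$,
$\tilde\imath=i$, and
\begin{equation}\label{eq:differential}
\lambda^{i-1}\,\tilde c\bigl(\psi(y)\bigr)\,\psi'(y)^{m}=c(y),\qquad m=2k+1.
\end{equation}
The form \eqref{eq:nf} says exactly that $c$ is a monomial.

Write $c=c_0y^ju(y)$ with $u(0)=1$, and let $u^{1/m}=1+\sum_{\ell\geq1}u_\ell y^\ell$.
The convergent series
\[
\psi(y)=y\Bigl(1+\sum_{\ell\geq1}\frac{j+m}{j+m+m\ell}\,u_\ell\,y^\ell\Bigr)^{m/(j+m)}
\]
satisfies $c_0\psi^j(\psi')^m=c$. Let $\Phi=\bigl(\bar\psi(x),\psi(y)\bigr)$.
By \eqref{eq:differential}, the series $\tilde b=\Phi\cdot b$ has
$\tilde c=c_0y^j$. This proves (i).

If $c$ and $\tilde c$ are both monomials, then $\psi^j(\psi')^m$ is a constant
multiple of $y^j$. If $\psi=\bar\lambda y(1+dy^\ell+\cdots)$ with $\ell\geq1$, it
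follows that $\bigl(j+m(\ell+1)\bigr)d=0$. Hence $\psi=\bar\lambda y$ and
$\varphi=\lambda x$. Now (ii) follows from \eqref{eq:star} and
Proposition~\ref{prop:equiv}.
\end{proof}

The theorem also gives the automorphisms. Expand a normal form $b\neq0$ in the
monomials $z_1^iz_2^jq^k$. The linear map in (ii) preserves $M_b$ exactly when
$\lambda^{i-1}\bar\lambda^{j+2k+1}=1$ for every monomial that occurs. This forces
$|\lambda|=1$. So the group of automorphisms fixing $0$ is a circle or a finite
cyclic group, and its elements are determined by their derivatives at $0$.

The quadric has divergent formal automorphisms, as every split $\Phi$ preserves
$\{\beta=0\}$. Nevertheless, it is formally rigid in all dimensions.

\begin{cor}\label{cor:quadric}
Let $n\geq2$. A type C.1 germ in $\C^{n+1}$ that is formally equivalent to the
quadric is biholomorphic to the quadric.
\end{cor}

\begin{proof}
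Let $G=(\tilde X,h)$ be a formal equivalence from $M_0$ to $M_b$. As $J_0$ is the
zero ideal, so is $J_b$. Thus $b$ does not depend on $t$, and $M_b$ is the
product of $\C^{n-2}$ with the submanifold of $\C^3$ defined by $b$.
By \eqref{eq:main}, we have $\bigl(\tilde X,b(\tilde X)\bigr)=\Phi_*(X,0)$.
So $\tilde X$ does not depend on $t$, and it is a formal equivalence from the
quadric in $\C^3$ to that submanifold. Apply Theorem~\ref{thm:normal}.
\end{proof}

\section{Divergence of the Gong--Lebl normal form}

The forms \eqref{eq:GL} and \eqref{eq:Mb} look similar. The main difference is
that $A$ is evaluated at the source variable $\zeta$, while $b$ is evaluated at
the target variable $z_1$. Finding $b$ only required a Weierstrass division.
Finding $A$ requires solving a difference equation, and that equation can have
resonances arbitrarily near the origin.

\begin{thm}\label{thm:diverge}
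With $\eta$ and $w$ as in \eqref{eq:GL}, let $M\subset\C^3$ be the image of
\[
(\zeta,\xi)\mapsto\Bigl(\frac{\zeta}{(1+\xi\zeta)(1+2w\eta)},\ \xi,\ w\Bigr).
\]
Then $M$ is a real-algebraic germ of type C.1 with the following properties.
\begin{enumerate}[(i)]
\item It is not formally equivalent to the image of \eqref{eq:GL} for any
convergent $A$.
\item No biholomorphism takes it to the image of \eqref{eq:GL} for any formal $A$.
\end{enumerate}
\end{thm}

\begin{proof}
We prove that $M$ is not formally equivalent to the image of any convergent map
of the form \eqref{eq:GL}. This gives (i). It also gives (ii), because the map
\eqref{eq:GL} converges whenever its image is real analytic. To see this, write
the image as $w=\rho(z,\bar z)$, and invert the first two components formally to
get $\xi=z_2$ and $\zeta=\zeta(z,\bar z)$. Then $\bar\zeta$ is a formal root of
$Y^2+z_2Y-\rho$. This equation has at most two formal roots, so Artin's theorem
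shows that $\bar\zeta$ converges if $\rho$ does. The parametrization is then
convergent as well.

Put $x=\zeta$, $y=\bar\zeta$, and $v=-y-\xi$. Both parametrizations are as in
Lemma~\ref{lem:model}(ii), so both images are of type C.1. After biholomorphic
changes of the targets, Proposition~\ref{prop:equiv} applies to them.
With $z_2=-(y+v)$ and $w=-yv$, set
\[
\epsilon=(y-v)w,\qquad s=\frac{x}{1+z_2x}.
\]
The first components of the two parametrizations are
\[
U=\frac{s}{1+\epsilon},\qquad
\tilde U=x+\tilde L,\quad\text{where }\tilde L=\tfrac12\epsilon A(x,z_2,w).
\]
Note that $\tilde L$ changes sign when $y$ and $v$ are interchanged.
The involution $\tau=(Q,v,y)$ for $M$ is determined by $U(Q,v,y)=U(x,y,v)$,
and likewise for $\tilde\tau=(\tilde Q,v,y)$. As $\epsilon=0$ when $y=0$, we have
\begin{equation}\label{eq:axis}
Q(x,0,v)=\tilde Q(x,0,v)=x .
\end{equation}
Moreover, in the coordinate $s$ the map $x\mapsto Q$ is linear:
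\[
s\circ\tau=\Lambda s,\qquad \Lambda=\frac{1-\epsilon}{1+\epsilon}.
\]

Suppose there is a formal equivalence, and take $\Phi$ and $g$ as in
\eqref{eq:lift}. Then $g=\bigl(\varphi,\psi,\psi(Q,v)\bigr)$, and
\begin{equation}\label{eq:conj}
\varphi(Q,v)=\tilde Q\bigl(\varphi(x,y),\psi(x,y),\psi(Q,v)\bigr).
\end{equation}
Set $x=y=0$ and use \eqref{eq:axis} to get $\varphi(0,v)=0$. By conjugation,
$\psi(x,0)=0$. Setting only $y=0$ now gives $\varphi(x,v)=\varphi(x,0)$.
So $\Phi$ is split, and $g=\bigl(\varphi(x),\psi(y),\psi(v)\bigr)$.

If $A=0$, then $\tilde Q=x$, and \eqref{eq:conj} gives $Q=x$, which is false.
Thus $M$ is not formally equivalent to the quadric. By Theorem~\ref{thm:normal},
the formal equivalence converges, and so does $\Phi$.

Let $L=\tilde L\circ g$. It is convergent, and it changes sign when $y$ and $v$
are interchanged. The function $\tilde U\circ g=\varphi(x)+L$ is invariant under
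$\tau$. Therefore
\begin{equation}\label{eq:difference}
\varphi(Q)-\varphi(x)=L(Q,y,v)+L(x,y,v).
\end{equation}
Substitute $x=s/(1-z_2s)$ and expand
\[
\varphi(x)=\sum_{m\geq1}\varphi_m(z_2)\,s^m,\qquad
L=\sum_{m\geq0}L_m(y,v)\,s^m .
\]
The functions $L_m$ and $\Lambda$ are holomorphic on a bidisc $\Omega$ about $0$
that does not depend on $m$. Each $\varphi_m$ is a polynomial with leading term
$\varphi'(0)z_2^{m-1}$, so it is not zero. Equation \eqref{eq:difference} gives
\[
(\Lambda^m-1)\,\varphi_m(z_2)=(\Lambda^m+1)\,L_m(y,v)\qquad\text{on }\Omega .
\]
We have $\Lambda^m=-1$ wherever $\epsilon=\epsilon_m=-i\tan\frac{\pi}{2m}$.
So $\varphi_m(z_2)=0$ at all such points of $\Omega$.
In terms of $\delta=y-v$, the equation $\epsilon=\epsilon_m$ is
\[
\delta^3-z_2^2\delta=4\epsilon_m .
\]
Its roots $\delta$ are small when $z_2$ is small and $m$ is large. Hence, for
large $m$, every $z_2$ in some disc about $0$ comes from a point of $\Omega$
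where $\epsilon=\epsilon_m$. Then $\varphi_m$ vanishes identically, a
contradiction.
\end{proof}

\section{Formal and biholomorphic equivalence in higher dimensions}

Throughout this section $n\geq3$ and $f(t)=b(0,t)$. By \eqref{eq:central}, each
hypothesis in the following theorem is invariant under formal equivalence.

\begin{thm}\label{thm:higher}
\leavevmode
\begin{enumerate}[(i)]
\item If $df(0)\neq0$, then $M_b$ is biholomorphic to $M_{z_3}$.
\item If $f$ has an isolated critical point at $0$, then every type C.1 germ
that is formally equivalent to $M_b$ is biholomorphic to $M_b$.
\end{enumerate}
\end{thm}

Part (i) is immediate, as we can take $b$ to be the first of the variables $t$.
For (ii) we need two lemmas. Let $J(f)$ be the Jacobian ideal of $f$, let
$e_1,\ldots,e_\mu$ be monomials forming a basis of $\C\{t\}/J(f)$, and put
\[
\sF(t,m)=f(t)+\sum_{i=1}^\mu m_ie_i(t).
\]
The family $\sF$ is versal \cite[Section 8]{AGV}. That is, every convergent
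family $f_p(t)$ with $f_0=f$ can be written as $\sF\bigl(k(t,p),m(p)\bigr)$, where
$k$ and $m$ are convergent, $k(t,0)=t$, and $m(0)=0$. The first lemma is the
familiar uniqueness of $m$, in the formal version that we need.

\begin{lemma}\label{lem:unique}
Let $\Lambda$ be a quotient of a formal power series ring over $\C$, with
maximal ideal $\fm$. Let $m,m'\in\fm^{\oplus\mu}$, and let
$h\in\Lambda[[t]]^{n-2}$ reduce modulo $\fm$ to a map $t+O(2)$.
If $\sF(h,m')=\sF(t,m)$, then $m=m'$.
\end{lemma}

\begin{proof}
We show by induction that $m\equiv m'$ modulo $\fm^k$. This is clear for $k=1$.
Assume it for $k$, and write $\Lambda_k=\Lambda/\fm^k$ and $u=\sF(\cdot,m)$.
Substitution of $h$ is a $\Lambda_k$-automorphism of $\Lambda_k[[t]]$ that fixes
$u$. It is unipotent modulo each power of the maximal ideal. So it equals
$\exp V$ for a $\Lambda_k$-linear derivation $V$ with $Vu=0$.

The derivatives $\partial_ju$ reduce modulo $\fm$ to the regular sequence
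$\partial_jf$. By flatness they form a regular sequence in $\Lambda_k[[t]]$.
All relations among them are therefore Koszul relations, and
\[
V=\sum_{i<j}a_{ij}\bigl((\partial_iu)\partial_j-(\partial_ju)\partial_i\bigr).
\]
Lift the $a_{ij}$ to $\Lambda_{k+1}[[t]]$. The resulting derivation annihilates
$u$, and it is again nilpotent modulo each power of the maximal ideal. Its
exponential is a change of variables $g$ over $\Lambda_{k+1}$ that fixes $u$ and
agrees with $h$ modulo $\fm^k$. Thus $h\circ g^{-1}=t+\theta$, where $\theta$ has
coefficients in $\fm^k$, and $\sF(t+\theta,m')=\sF(t,m)$ over $\Lambda_{k+1}$.
This says that
\[
\sum_i(m_i-m_i')e_i\equiv\sum_j\theta_j\,\partial_jf\pmod{\fm^{k+1}}.
\]
The $e_i$ are independent modulo $J(f)$, so $m\equiv m'$ modulo $\fm^{k+1}$.
\end{proof}

\begin{lemma}\label{lem:BB}
Let $c,\tilde c\in\C\{y\}$ be nonzero, let $\nu$ be rational, and let
$\psi=y+O(2)$ be a formal series with $\tilde c(\psi)(\psi')^\nu=c$.
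If $\nu\neq0$ or $c(0)=0$, then $\psi$ converges.
\end{lemma}

\begin{proof}
We may write $c=y^jc_0$ and $\tilde c=y^j\tilde c_0$ with
$c_0(0)=\tilde c_0(0)=1$. With $\psi=y(1+u)$, the equation is
\[
(1+u)^j\,(1+u+yu')^\nu\,\tilde c_0(y+yu)=c_0(y).
\]
If $\nu=0$, then $j\geq1$ and the implicit function theorem applies.
If $\nu\neq0$, we solve for $yu'$ and obtain $yu'=H(y,u)$, with $H$ holomorphic
and $H(0,0)=0$. This is a Briot--Bouquet equation. Every formal power series
solution of such an equation with $u(0)=0$ converges; see, e.g., \cite{Malgrange}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:higher}(ii)]
Let $G=(\tilde X,h)$ and $\Phi$ satisfy \eqref{eq:main}. It is enough to show that
$\Phi$ converges. For then \eqref{eq:main} is a convergent system in the unknown
$G$, and Artin's theorem gives a convergent invertible solution.

We first make some convergent changes. By Lemma~\ref{lem:center}, we may assume
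that $b$ and $\tilde b$ are centered and $\Phi$ is split. Applying a linear
admissible map to $\tilde b$, we arrange that $\lambda=1$. From now on we change
only the variables $t$, which does not affect $\Phi$. By Artin's theorem applied
to \eqref{eq:central}, we may assume that $\tilde f=f$ and $h_0=t+O(2)$.
If $f\in J(f)$, then by Saito's theorem \cite{Saito} the function $f$ is weighted
homogeneous in suitable coordinates, and we use those coordinates for both
germs. Finally, versality lets us assume that
\[
b=\sF\bigl(t,m(X)\bigr),\qquad \tilde b=\sF\bigl(t,\tilde m(X)\bigr),\qquad
m(0)=\tilde m(0)=0.
\]
Regard $m$ and $\tilde m$ as convergent series in $(z_1,y,\delta)$.
Equation \eqref{eq:main} becomes
\begin{equation}\label{eq:family}
\sF\bigl(h,\tilde m(\tilde z_1,\tilde y,\tilde\delta)\bigr)=E\,\sF(t,m),
\end{equation}
where $\tilde z_1$, $\tilde y$, $\tilde\delta$, and $E$ are given by
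\eqref{eq:split} with $\beta=\sF(t,m)$.

\emph{Case 1: $f\notin J(f)$.}
For $(s,m)$ near $(1,0)$, versality gives
\[
s\,\sF(t,m)=\sF\bigl(k(t,s,m),R(s,m)\bigr),\qquad k(t,1,0)=t,\quad R(1,0)=0,
\]
with $k$ and $R$ convergent. Differentiating in $s$ at $(1,0)$ shows that
$f\equiv\sum_i\partial_sR_i(1,0)\,e_i$ modulo $J(f)$. Hence
$\partial_sR_i(1,0)\neq0$ for some $i$. Set $z_1=\delta=0$ in \eqref{eq:family},
so that $E=1/\psi'(y)$. Lemma~\ref{lem:unique}, applied over $\C[[y]]$ to
$h\circ k^{-1}$, yields
\[
\tilde m_i\bigl(0,\psi(y),0\bigr)=R_i\bigl(1/\psi'(y),\,m(0,y,0)\bigr).
\]
We can solve this equation for $\psi'$ as a holomorphic function of $(y,\psi)$.
So $\psi$ converges, and so does $\varphi=\bar\psi$.

\emph{Case 2: $f\in J(f)$.}
Now $f$ has degree 1 for some positive rational weights $r_j$ of the variables
$t_j$. Let $d_i$ be the weighted degree of $e_i$, and put $\alpha_i=1-d_i$.
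If $m$ and $\tilde m$ both vanish identically, then $b=\tilde b$ and there is
nothing to prove. Otherwise, let $\delta^\kappa$ be the highest power of $\delta$
that divides both, and write
\[
m=\delta^\kappa c(z_1,y)+O(\delta^{\kappa+1}),\qquad
\tilde m=\delta^\kappa\tilde c(z_1,y)+O(\delta^{\kappa+1}).
\]
We work over $\Lambda=\C[[z_1,y,\delta]]/(\delta^{\kappa+1})$.
By \eqref{eq:split}, the parameter on the left side of \eqref{eq:family} is
$\delta^\kappa\psi'(y)^\kappa\,\tilde c\bigl(\varphi(z_1),\psi(y)\bigr)$, which does
not depend on $t$. Put $\theta_j=E^{r_j}t_j$. Then $\theta\equiv t$ modulo $\fm$,
and by homogeneity
\[
E\,\sF(t,m)=f(\theta)+\sum_iE^{\alpha_i}m_i\,e_i(\theta).
\]
Over $\Lambda$ we have
$E^{\alpha_i}m_i=\delta^\kappa\bigl(\varphi'(z_1)/\psi'(y)\bigr)^{\alpha_i}c_i$,
which also does not depend on $t$. Applying Lemma~\ref{lem:unique} to
$h\circ\theta^{-1}$ gives
\begin{equation}\label{eq:tensor}
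\tilde c_i\bigl(\varphi(z_1),\psi(y)\bigr)\,\psi'(y)^{\kappa+\alpha_i}
=\varphi'(z_1)^{\alpha_i}\,c_i(z_1,y).
\end{equation}
Fix $i$ for which the two sides are not zero.

Let $c^{(1)}(y)$ be the coefficient of the lowest power of $z_1$ in $c_i$, and let
$c^{(2)}(z_1)$ be the coefficient of the lowest power of $y$. Define
$\tilde c^{(1)}$ and $\tilde c^{(2)}$ in the same way. As $\lambda=1$,
equation \eqref{eq:tensor} gives
\[
\tilde c^{(1)}(\psi)\,(\psi')^{\kappa+\alpha_i}=c^{(1)},\qquad
\tilde c^{(2)}(\varphi)\,(\varphi')^{-\alpha_i}=c^{(2)}.
\]
Lemma~\ref{lem:BB} applies to one of these equations unless $\kappa=\alpha_i=0$,
$c^{(1)}(0)\neq0$, and $c^{(2)}(0)\neq0$. In that case $c^{(1)}(0)\neq0$ implies
$c^{(2)}=c_i(\cdot,0)$, and so $m_i(0)=c_i(0,0)\neq0$, which is false.
Thus one of $\varphi$ and $\psi$ converges. They are conjugate, so both do.
\end{proof}

When $n=3$, the theorem covers every $b$ with $f\not\equiv0$. We now show that
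some hypothesis on $f$ is needed. Let $\gamma$ be a germ of a biholomorphism of
$(\C,0)$. The product
\[
k_\gamma=\bigl(v-\gamma(y)\bigr)\bigl(y-\gamma(v)\bigr)
\]
is symmetric in $y$ and $v$, so it is a holomorphic function of $(z_2,w)$.
Let $M(\gamma)=M_b$, where $b=k_\gamma z_3$. For this $b$ we have $f\equiv0$.

\begin{thm}\label{thm:wild}
If $\gamma$ and $\tilde\gamma$ are formally conjugate, then $M(\gamma)$ and
$M(\tilde\gamma)$ are formally equivalent. The germs $M(\gamma)$ and
$M(\tilde\gamma)$ are biholomorphic if and only if $\gamma$ is holomorphically
conjugate to $\tilde\gamma$ or to $\tilde\gamma^{-1}$.
\end{thm}

\begin{proof}
Suppose $\psi\circ\gamma=\tilde\gamma\circ\psi$, where $\psi$ is formal or
convergent. Put $\Phi=\bigl(\bar\psi(x),\psi(y)\bigr)$. By \eqref{eq:split},
$\tilde\beta=E\beta$ for a unit $E$. Also,
$\psi(v)-\tilde\gamma(\psi(y))=\psi(v)-\psi(\gamma(y))$ is a unit times
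$v-\gamma(y)$. Therefore $k_{\tilde\gamma}(\tilde X)=E'k_\gamma$ for a unit $E'$.
The map
\[
G=\bigl(\tilde X,\ (E/E')\,z_3,\ z_4,\ldots,z_n\bigr),
\]
with $\beta=k_\gamma z_3$ substituted, is invertible and satisfies
\eqref{eq:main}. It converges if $\psi$ does. Note also that
$k_{\gamma^{-1}}$ is a unit times $k_\gamma$, so $M(\gamma^{-1})$ is
biholomorphic to $M(\gamma)$ by a change of $z_3$.

Conversely, suppose \eqref{eq:main} holds with $G$ and $\Phi=(\varphi,\psi)$
convergent. The critical set of $\Gamma_b$ is $\{k_\gamma=0\}$, and $G$ maps it
into $\{k_{\tilde\gamma}=0\}$. Consider the critical points with $z_1=0$, $t=0$,
and $v=\gamma(y)$. The pair attached to their image under $\Gamma_b$ is
$(0,y)$, $(0,\gamma(y))$. With $\psi_0=\psi(0,\cdot)$, we obtain
\[
(\psi_0\circ\gamma-\tilde\gamma\circ\psi_0)\,
(\psi_0-\tilde\gamma\circ\psi_0\circ\gamma)=0 .
\]
One of the factors vanishes identically, and $\psi_0$ is invertible because
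$\Phi$ is admissible. So $\psi_0$ conjugates $\gamma$ to $\tilde\gamma$ or to
$\tilde\gamma^{-1}$.
\end{proof}

\begin{example}
Let $\gamma(y)=\omega y+y^2$ and $\tilde\gamma(y)=\omega y$, where $|\omega|=1$ and
$\omega$ is not a root of unity. These germs are formally conjugate.
By Cremer's theorem \cite[Section 11]{Milnor}, we can choose $\omega$ so that
$\gamma$ is not holomorphically linearizable. Then $M(\gamma)$ and
$M(\tilde\gamma)$ are real-algebraic type C.1 germs that are formally equivalent
and not biholomorphic. This works in $\C^{n+1}$ for every $n\geq3$, whereas
Theorem~\ref{thm:normal} excludes such a pair in $\C^3$.
\end{example}

\begin{example}
By the classification of \'Ecalle and Voronin \cite{Ecalle,Voronin}, the germs
formally conjugate to $y/(1-y)$ fall into uncountably many holomorphic conjugacy
classes. So for every $n\geq3$, some formal class of type C.1 germs in $\C^{n+1}$
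contains uncountably many biholomorphic classes.
\end{example}

\begin{thebibliography}{99}

\bibitem{AG} P.~Ahern and X.~Gong,
\emph{Real analytic manifolds in $\C^n$ with parabolic complex tangents along a
submanifold of codimension one},
Ann. Fac. Sci. Toulouse Math. (6) \textbf{18} (2009), 1--64.

\bibitem{AGV} V.~I. Arnold, S.~M. Gusein-Zade, and A.~N. Varchenko,
\emph{Singularities of differentiable maps, Vol.~I}, Birkh\"auser, 1985.

\bibitem{Artin} M.~Artin,
\emph{On the solutions of analytic equations},
Invent. Math. \textbf{5} (1968), 277--291.

\bibitem{Bishop} E.~Bishop,
\emph{Differentiable manifolds in complex Euclidean space},
Duke Math. J. \textbf{32} (1965), 1--21.

\bibitem{ER} P.~Ebenfelt and L.~P. Rothschild,
\emph{Images of real submanifolds under finite holomorphic mappings},
Comm. Anal. Geom. \textbf{15} (2007), 491--507.

\bibitem{Ecalle} J.~\'Ecalle,
\emph{Les fonctions r\'esurgentes, Tome II}, Publ. Math. d'Orsay, 1981.

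\bibitem{Gong} X.~Gong,
\emph{Existence of real analytic surfaces with hyperbolic complex tangent that
are formally but not holomorphically equivalent to quadrics},
Indiana Univ. Math. J. \textbf{53} (2004), 83--95.

\bibitem{GL} X.~Gong and J.~Lebl,
\emph{Normal forms for CR singular codimension-two Levi-flat submanifolds},
Pacific J. Math. \textbf{275} (2015), 115--165; arXiv:1403.0558.

\bibitem{GS} X.~Gong and L.~Stolovitch,
\emph{A survey on normal forms of real submanifolds with CR singularity},
arXiv:2605.13157.

\bibitem{HY1} X.~Huang and W.~Yin,
\emph{A Bishop surface with a vanishing Bishop invariant},
Invent. Math. \textbf{176} (2009), 461--520.

\bibitem{HY2} X.~Huang and W.~Yin,
\emph{A codimension two CR singular submanifold that is formally equivalent to a
symmetric quadric},
Int. Math. Res. Not. (2009), no.~15, 2789--2828.

\bibitem{LMSSZ} J.~Lebl, A.~Minor, R.~Shroff, D.~Son, and Y.~Zhang,
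\emph{CR singular images of generic submanifolds under holomorphic maps},
Ark. Mat. \textbf{52} (2014), 301--327.

\bibitem{LNR} J.~Lebl, A.~Noell, and S.~Ravisankar,
\emph{On CR singular CR images},
Internat. J. Math. \textbf{32} (2021).

\bibitem{Malgrange} B.~Malgrange,
\emph{Sur le th\'eor\`eme de Maillet},
Asymptotic Anal. \textbf{2} (1989), 1--4.

\bibitem{Milnor} J.~Milnor,
\emph{Dynamics in one complex variable}, 3rd ed.,
Princeton University Press, 2006.

\bibitem{Moser} J.~Moser,
\emph{Analytic surfaces in $\C^2$ and their local hull of holomorphy},
Ann. Acad. Sci. Fenn. Ser. A I Math. \textbf{10} (1985), 397--410.

\bibitem{MW} J.~Moser and S.~M. Webster,
\emph{Normal forms for real surfaces in $\C^2$ near complex tangents and
hyperbolic surface transformations},
Acta Math. \textbf{150} (1983), 255--296.

\bibitem{Saito} K.~Saito,
\emph{Quasihomogene isolierte Singularit\"aten von Hyperfl\"achen},
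Invent. Math. \textbf{14} (1971), 123--142.

\bibitem{Voronin} S.~M. Voronin,
\emph{Analytic classification of germs of conformal mappings $(\C,0)\to(\C,0)$
with identity linear part},
Funct. Anal. Appl. \textbf{15} (1981), 1--13.

\end{thebibliography}

\end{document}
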